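\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\dx}{\Delta x}
\newcommand{\dd}{\mathsf d}
\newcommand{\err}{\mathcal E}
\newcommand{\MM}{\mathcal M}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\re}{\operatorname{Re}}

\title{Convergence rate of Markov chains and hybrid schemes\\ for American options in Heston-type models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the speed at which Markov chain approximations converge to American option prices. We prove that the hybrid tree/upwind finite-difference scheme prices the American put in the Heston and Bates models with an error $O((h+\dx)\ln(1/h))$, where $h$ and $\dx$ are the time and space steps. The Feller condition is not required. The result extends to all bounded convex payoffs and to general chains which match three local moments. In the Heston model, matching a fourth moment gives the rate $O(h)$. We also prove that the Euler scheme has weak order one for the optimal stopping of uniformly elliptic diffusions with semiconvex payoffs, in any dimension. All these results come from one general theorem, which uses no regularity of the exercise boundary.

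\medskip\noindent\textbf{Keywords}: American options; stochastic volatility; optimal stopping; tree methods; finite differences; Euler scheme; rate of convergence.
\end{abstract}

\section{Introduction}

In the stochastic volatility models of Heston \cite{H} and Bates \cite{Ba}, American options are usually priced by backward induction on a tree or a grid. An efficient example is the hybrid method of \cite{BCZ,BCTZ}, which uses a binomial tree for the variance and finite differences for the asset price. The experiments in Terenzi's thesis \cite[Table 3.5]{Ter} suggest that it is of first order in time.

For European options with smooth payoffs this order is proved in \cite{BCT} and \cite[Chapter 4]{Ter}. The American estimate stated in \cite[Theorem 4.6.2]{Ter} requires a $C^\infty$ payoff with a common bound on the derivatives of all orders, so it excludes the put. The remark following it observes that other approaches could be tried for the upwind scheme, but would give no rate. Convergence for American options is discussed in \cite{BCZ} and, for continuous time chains, in \cite{WZNH}. As far as we know, no rate has been established for the hybrid approximation of the American put.

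Even for Lipschitz coefficients, the general bounds are far from first order. Bally and Pag\`es \cite{BP} show that, for semiconvex payoffs, restricting exercise to a grid of step $h$ costs $O(h)$, but their bound becomes $O(h^{1/2})$ when the diffusion is replaced by its Euler scheme. The order $h^{1/4}$ is obtained for finite differences in \cite{GS,Si} and for one-dimensional trees in \cite{BDG}. The closest result to ours is due to Lamberton \cite{L}. For the binomial approximation of the Black--Scholes put, he bounds the error by $Ch|\ln h|^\alpha$, with $\alpha$ between $1$ and $3/2$. His proof is one-dimensional and uses the smoothness of the exercise boundary and its behaviour near maturity. In the Heston model the boundary is a surface. Its interior smoothness was proved only recently \cite{JKO}, and the generator degenerates at zero variance, a level which is reached when the Feller condition fails.

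The aim of this paper is to prove first order convergence, up to one logarithm, in the Heston and Bates models without the Feller condition. The idea is the following. The early exercise premium is a sum of terms $P_sk$, where $P_s$ is the pricing semigroup and $k\ge0$ is the gain from exercising $s$ units of time later. We weight each term by $\PP(D\le s)$, where $D$ is a random delay. This changes the price by $O(\E D)$ and produces a supersolution with margin $\int P_sk\,\PP(D\in ds)$. We then bound the one-step error of the scheme on $P_sf$, for $f\ge0$, by $(h/s)^2$ times an average of $P_tf$ over $t>s$, rather than by the supremum of $f$. The margin absorbs this error as soon as $\PP(D>s)$ is of order $h/s$, and then $\E D$ is of order $h\ln(1/h)$. Regularizing a solution into a supersolution of the scheme is a classical device of Krylov \cite{K}. To our knowledge, the heavy-tailed delay and its combination with a relative consistency estimate are new.

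We state our results in Section \ref{s:main} and prove the general convergence theorem in Section \ref{s:general}. Sections \ref{s:heston} and \ref{s:elliptic} apply it to the Heston/Bates model and to elliptic diffusions. The Appendix proves the Gaussian bounds that we need on the Heston density.

\section{Notation and main results}\label{s:main}

We fix $T>0$ and $r\ge0$, and set $h=T/N$. The letters $c,C$ denote positive constants which may change from line to line and do not depend on the discretization steps. We write $a\asymp b$ if $cb\le a\le Cb$. All functions and sets are measurable.

\subsection{The Heston/Bates model}

As in \cite[Section 4.5]{Ter}, we write the asset price as $S=\exp(X+\rho Y/\sigma)$, where
\begin{equation}\label{model}
\begin{cases}
dX_t=\mu_X(Y_t)\,dt+\bar\rho\sqrt{Y_t}\,dW^1_t+dH_t,\\
dY_t=\mu_Y(Y_t)\,dt+\sigma\sqrt{Y_t}\,dW^2_t.
\end{cases}
\end{equation}
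Here $\mu_Y(y)=\kappa(\theta-y)$ with $\kappa,\theta,\sigma>0$, $\rho\in(-1,1)$, $\bar\rho=\sqrt{1-\rho^2}$, and
\[
\mu_X(y)=\mathfrak a+\mathfrak b y,\qquad \mathfrak a=r-\delta-\frac{\rho\kappa\theta}{\sigma},\qquad \mathfrak b=\frac{\rho\kappa}\sigma-\frac12 .
\]
The constant $\delta\in\R$ accounts for dividends and for the jump compensator. The Brownian motions $W^1,W^2$ and the compound Poisson process $H$ are independent. We assume that $H$ has a L\'evy density $\nu$ of bounded variation with $\int(1+e^\xi)\nu(\xi)d\xi<\infty$. This covers Gaussian and double exponential jumps, and $\nu=0$ is the Heston model. No condition is imposed on the Feller index $\beta=2\kappa\theta/\sigma^2>0$.

The state is $z=(x,y)\in E=\R\times[0,\infty)$, and $z_0=(X_0,Y_0)$. Let $\varphi:(0,\infty)\to[0,\infty)$ be \emph{bounded and convex}, for instance $\varphi(S)=(K-S)_+$. With $\phi(z)=\varphi(e^{x+\rho y/\sigma})$, the American price is
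\[
U=\sup_{\tau\le T}\E\big[e^{-r\tau}\phi(X_\tau,Y_\tau)\big],
\]
the supremum being over stopping times. For a Markov chain $(Z^h_n)_{n\le N}$ started at $z_0$ we set
\[
U^h=\sup_{\tau\le N}\E\big[e^{-rh\tau}\phi(Z^h_\tau)\big].
\]

\subsection{The hybrid scheme}

Let $Y_0>0$. The tree $(Y^h_n)$ of \cite{ACZ} has nodes $y^n_k=\big(\sqrt{Y_0}+\frac\sigma2(2k-n)\sqrt h\big)_+^2$, $0\le k\le n$. Put $\bar y=y^n_k+\mu_Y(y^n_k)h$. From $y^n_k$ the tree moves to the first node $y^{n+1}_{j}\ge\bar y$ with $j>k$, or to the last node $y^{n+1}_j\le\bar y$ with $j\le k$. The probabilities are chosen so that the mean is $\bar y$. This is well defined for small $h$ \cite[Proposition 4.3.3]{Ter}. In the direction $x$ we use the operators
\begin{align*}
\mathcal D_yg(x)&=\sum_{\pm}\Big(\frac{\bar\rho^2y}{2\dx^2}+\frac{(\pm\mu_X(y))_+}{\dx}\Big)\big(g(x\pm\dx)-g(x)\big),\\
Bg(x)&=g(x)+h\dx\sum_{l\in\mathbb Z}\nu(l\dx)\big(g(x+l\dx)-g(x)\big).
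\end{align*}
The implicit upwind scheme of \cite[Section 4.4.3]{Ter}, on the grid $X_0+\dx\,\mathbb Z$, is $u^h_N=\phi$ and
\begin{equation}\label{scheme}
u^h_n(x,y)=\max\Big\{\phi(x,y),\ e^{-rh}\,\E\big[(I-h\mathcal D_y)^{-1}B\,u^h_{n+1}(\cdot,Y^h_{n+1})(x)\,\big|\,Y^h_n=y\big]\Big\}.
\end{equation}

\begin{theorem}\label{t:hybrid}
There exist $\bar h,C>0$ such that, for $h<\bar h$ and $0<\dx\le\sqrt h$,
\[
|u^h_0(X_0,Y_0)-U|\le C(h+\dx)\ln(1/h).
\]
\end{theorem}

\subsection{General Markov chains}

Only the local moments of the scheme matter. Let $h\le\varepsilon\le2\sqrt h$ and $\dx\le\varepsilon$, and allow $Y_0\ge0$. Consider a chain $Z^h=(X^h,Y^h)$ in $E$ with transition operators $BQ^c_n$, where $Q^c_n$ is a Markov kernel which commutes with translations in $x$. Let $\zeta$ be the increment under $Q^c_n$ from a state $(x,y)$ of the chain. Let $\tilde\zeta_t$ be the increment over $[0,t]$ of \eqref{model} without jumps, from the same state. Put $\mu=(\mu_X,\mu_Y)^\star$ and $a(y)=\operatorname{diag}(\bar\rho^2y,\sigma^2y)$.

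\medskip\noindent\textbf{Assumption $\mathcal A_1(\varepsilon)$.} \emph{One has $\sup_n\E(Y^h_n)^3\le C$. There is $c_0>0$ such that, whenever $\varepsilon(1+y)\le c_0$,}
\begin{align}
|\E\zeta-h\mu(y)|+|\E\zeta\zeta^\star-ha(y)|&\le Ch\varepsilon(1+y)^2,\label{m12}\\
|\E\zeta^\alpha|&\le Ch\varepsilon(y+\varepsilon)(1+y),&&|\alpha|=3,\label{m3}\\
\E|\zeta|^p&\le C_p\,\frac h\varepsilon\,\big(\varepsilon(y+\varepsilon)\big)^{p/2},&&p\ge2.\label{mp}
\end{align}

\noindent\textbf{Assumption $\mathcal A_2$.} \emph{Assumption $\mathcal A_1(h)$ holds and, whenever $h(1+y)\le c_0$,}
\[
|\E\zeta^\alpha-\E\tilde\zeta_h^\alpha|\le
\begin{cases}Ch^3(1+y)^3,&|\alpha|\le3,\\ Ch^3(y+h)(1+y)^2,&|\alpha|=4.\end{cases}
\]

\begin{theorem}\label{t:chains}
For $h$ small enough the following hold.
\begin{itemize}
\item[(i)] Under Assumption $\mathcal A_1(\varepsilon)$, $|U^h-U|\le C\varepsilon\ln(1/h)$.
\item[(ii)] In the Heston model, under Assumption $\mathcal A_2$, $|U^h-U|\le Ch$.
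\end{itemize}
\end{theorem}

The proof uses \eqref{mp} only up to an order depending on $\beta$. So (ii) applies, for example, to cubature schemes of sufficiently high degree, which exist with finitely many branches \cite{BT}.

\subsection{The Euler scheme for elliptic diffusions}

Let $dZ_t=b(Z_t)dt+\varsigma(Z_t)dW_t$ in $\R^d$, where $b,\varsigma$ are bounded with bounded derivatives of all orders and $\varsigma\varsigma^\star\ge cI$. Let $\phi\ge0$ be bounded and semiconvex, that is, $\phi+C|z|^2$ is convex for some $C$. Basket puts in logarithmic coordinates are an example. Define $U$ and $U^h$ as above, with
\[
Z^h_{n+1}=Z^h_n+b(Z^h_n)h+\varsigma(Z^h_n)\sqrt h\,\xi_{n+1},
\]
where the $\xi_n$ are i.i.d.\ and have moments of all orders.

\begin{theorem}\label{t:euler}
Let $h$ be small enough. If the moments of $\xi_1$ agree with the standard Gaussian ones up to order three, then $|U^h-U|\le Ch\ln(1/h)$. If they agree up to order four, as for the usual Euler scheme, then $|U^h-U|\le Ch$.
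\end{theorem}

\begin{remark}
The order one for the Euler scheme is in general exact already for European options \cite{TT}. We do not know whether the logarithm in Theorem \ref{t:hybrid} can be removed. Our proof needs monotonicity, so it does not cover the centered version of the hybrid scheme, which is the one tested in \cite[Chapter 3]{Ter}. It does not cover unbounded payoffs either.
\end{remark}

\section{A general convergence theorem for optimal stopping}\label{s:general}

In this section $E$ is any measurable space, $\phi:E\to[0,1]$, and $P$ is $e^{-rh}$ times a Markov kernel on $E$. The Bermudan values with $n$ steps to maturity are
\[
u_0=\phi,\qquad u_{n+1}=\max(\phi,Pu_n).
\]
We compare $u_N(z_0)$ with the value $U^h$ of a Markov chain $Z^h$ started at $z_0$. Let $Q_l$ be $e^{-rh}$ times its transition kernel at time $l$. Inequalities involving $Q=Q_l$ are understood on the state space of $Z^h_l$, for every $l<N$. We abbreviate $\bE[g(Z^h_\tau)]=\E[e^{-rh\tau}g(Z^h_\tau)]$.

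We are given:
\begin{itemize}
\item a constant $A\ge1$ and a function $V\ge1$ with $\sup_l\E V(Z^h_l)\le A$;
\item integers $1\le M<L\le N/2$, and we set $M'=M+L$;
\item a finitely supported nonnegative sequence $(w_i)_{i>M}$ with $\sum_i iw_i\le1/4$;
\item a nonincreasing nonnegative sequence $(a_j)_{j\ge M}$.
\end{itemize}
The three assumptions below control the kinks of the payoff, the consistency of the chain and the local behaviour of $P$.

\medskip\noindent\textbf{Assumption $\mathcal H_1$.} \emph{One has $P\phi\ge\phi-Ah$. For $m\in\{1,M'\}$ there is $F_m:E\to[0,1]$ with}
\[
P^m\phi-\phi\le AP^mF_m,\qquad \sup_{i\ge N}P^iF_m(z_0)\le Amh.
\]

\noindent\textbf{Assumption $\mathcal H_2$.} \emph{For every $f:E\to[0,1]$ and $j\ge M$,}
\[
|(Q-P)P^jf|\le\sum_{i>j}w_iP^if+a_jV.
\]

\noindent\textbf{Assumption $\mathcal H_3$.} \emph{For every $z$ there is a possibly empty set $\mathcal N(z)$ such that, for all $f:E\to[0,1]$,}
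\begin{align}
P^M(f\mathbf 1_{\mathcal N(z)^c})(z)&\le\tfrac18P^Lf(z)+ALh\,V(z),\label{tail}\\
P^Mf(z)&\le AP^Lf(z'),\qquad z'\in\mathcal N(z).\label{harnack}
\end{align}
\emph{Moreover, for $z'\in\mathcal N(z)$ there is a function $\psi\le\phi$ with}
\begin{equation}\label{support}
\psi(z')=\phi(z'),\qquad P^M\psi(z)\le\psi(z)+ALh,\qquad P^L\psi(z')\ge\psi(z')-ALh.
\end{equation}

\begin{theorem}\label{t:general}
Under Assumptions $\mathcal H_1$, $\mathcal H_2$ and $\mathcal H_3$, there is $C=C(A,T)$ such that
\[
|U^h-u_N(z_0)|\le C\err,\qquad\text{where}\quad \err=Lh+h\sum_i i^2w_i+\sum_{j=M}^{2N}a_j.
\]
\end{theorem}

We need two lemmas. The first one bounds expectations along the chain by expectations under $P$.

\begin{lemma}\label{l:dom}
Let $f:E\to[0,1]$, $j\ge M$ and $l\le N$. For every stopping time $\tau\le l$,
\[
\bE\big[P^{j+l-\tau}f(Z^h_\tau)\big]\le2\sup_{i\ge j+l}P^if(z_0)+2A\err.
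\]
\end{lemma}

\begin{proof}
Set $G_0=P^jf$, and obtain $G_{n+1}$ from $G_n$ by replacing each term $P^if$ with $P^{i+1}f+\sum_{i'>i}w_{i'}P^{i'}f$. Then $G_n\ge P^{j+n}f$, and $G_n$ is a nonnegative combination of the $P^if$ with $i\ge j+n$. The sum of its coefficients is at most
\[
\prod_{i\ge j}\Big(1+\sum_{i'>i}w_{i'}\Big)\le e^{1/4}\le2.
\]
By $\mathcal H_2$, $QG_n\le G_{n+1}+2a_{j+n}V$. Optional stopping gives $\bE[G_{l-\tau}(Z^h_\tau)]\le G_l(z_0)+2A\sum_{n<l}a_{j+n}$, and the last sum is at most $\err$.
\end{proof}

The second lemma deals with the European part of the price. For $l<N$ we put $n_l=N+M'-l-1$, so that $M'\le n_l<2N$.

\begin{lemma}\label{l:eur}
One has $\sum_{l<N}\bE\big[|(Q_l-P)P^{n_l}\phi|(Z^h_l)\big]\le C\err$.
\end{lemma}

\begin{proof}
Let $g_m=|P^m\phi-\phi|\le1$. By $\mathcal H_1$, $g_1\le APF_1+Ah$. Since $g_m\le\sum_{j<m}P^jg_1$, we have $P^ig_m(z_0)\le Cmh$ for $i\ge N$.

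Fix $n=n_l$. Let $m$ run over those of the numbers $n,2n,4n,\dots$ which are smaller than $N$, and let $n^*$ be the first one which is not. Then $P^n\phi=P^{n^*}\phi-\sum_mP^m(P^m\phi-\phi)$. We apply $\mathcal H_2$ to $\phi$ and to the positive and negative parts of $P^m\phi-\phi$:
\[
|(Q-P)P^n\phi|\le\sum_{i>N}w_i+a_NV+\sum_m\Big(\sum_{i>m}w_iP^ig_m+2a_mV\Big).
\]
For $i>m$ we have $i+l\ge N$, so Lemma \ref{l:dom} with $\tau=l$ gives $\bE[P^ig_m(Z^h_l)]\le C(ih+\err)$.

We now sum over $l$, that is, over $n$. The first two terms are controlled by $N\sum_{i>N}w_i\le\err/T$ and $Na_N\le2\err$. For the terms with $m=2^pn$, $p$ fixed, we use
\[
\sum_{n\ge1}\sum_{i>2^pn}w_i(ih+\err)\le2^{-p}\sum_iiw_i(ih+\err)\le2^{1-p}\err,\qquad
\sum_{n\ge M,\ 2^pn<N}a_{2^pn}\le2^{-p}\err.
\]
The last bound holds because $(a_j)$ is nonincreasing. Summing over $p\ge0$ gives the statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:general}]
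\textbf{Step 1: the early exercise premium.} Let $k_n=u_n-Pu_{n-1}=(\phi-Pu_{n-1})_+$. The sequence $(u_n)$ is nondecreasing, so by $\mathcal H_1$
\begin{equation}\label{premium}
Ah\ge k_1\ge k_2\ge\dots\ge0,\qquad u_n=P^n\phi+\sum_{j=0}^{n-1}P^jk_{n-j}.
\end{equation}
Also $P^ju_m\le u_{m+j}\le P^ju_m+Ajh$. By induction on $m$ we have $u_{m+j}-u_m\le P^m(u_j-\phi)$, and hence
\begin{equation}\label{shift}
0\le u_{m+M'}-u_m\le AP^{m+M'}F_{M'}+AM'h.
\end{equation}

\textbf{Step 2: the delay.} Let $D\ge M$ be a random integer with
\[
\PP(D=i)=\eta_i:=2iw_i+\tfrac14\mathbf 1_{\{i=L\}},\qquad i>M,
\]
the remaining mass being at $M$. Then $h\E D\le2\err$. Define
\[
v^\pm_n=P^n\phi+\sum_{j=M}^{n-1}\big(1\mp\PP(D>j)\big)P^jk_{n-j}.
\]
By \eqref{premium},
\begin{equation}\label{close}
|v_n^\pm-u_n|\le Ah\sum_{j\ge0}\PP(D>j)\le2A\err.
\end{equation}
Let $n=n_l$ and $\Gamma_n=\sum_{i=M+1}^n\eta_iP^ik_{n+1-i}$. Shifting the index in $Pv^\pm_n$ gives
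\[
v^\pm_{n+1}-Pv^\pm_n=\big(1\mp\PP(D>M)\big)P^Mk_{n+1-M}\pm\Gamma_n.
\]
Next, we apply $\mathcal H_2$ to each function $k_{n-j}/(Ah)$. The weights in $v^\pm_n$ are at most $2$, and $k_{n-j}\le k_{n+1-i}$ when $j<i\le n$. Therefore
\[
|(Q_l-P)v_n^\pm|\le\sum_{i=M+1}^n2iw_iP^ik_{n+1-i}+R_l=\Gamma_n-\tfrac14P^Lk_{n+1-L}+R_l,
\]
where
\[
R_l=|(Q_l-P)P^n\phi|+2Ah\sum_{i>n}iw_i+2Ah\err V.
\]
By Lemma \ref{l:eur}, $\sum_{l<N}\bE[R_l(Z^h_l)]\le C\err$. Writing $m=N-l$, so that $n+1=m+M+L$, we have proved that
\begin{align}
Q_lv^+_n&\le v^+_{n+1}+R_l,\label{super}\\
Q_lv^-_n&\ge v^-_{n+1}-R_l-\big(2P^Mk_{m+L}-\tfrac14P^Lk_{m+M}\big).\label{sub}
\end{align}

\textbf{Step 3: the upper bound.} For every stopping time $\tau\le N$, \eqref{close} and \eqref{super} give
\[
\bE[\phi(Z^h_\tau)]\le\bE[v^+_{N+M'-\tau}(Z^h_\tau)]+C\err\le u_{N+M'}(z_0)+C\err.
\]
By \eqref{shift} and $\mathcal H_1$, $u_{N+M'}(z_0)\le u_N(z_0)+C\err$. Thus $U^h\le u_N(z_0)+C\err$.

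\smallskip
\textbf{Step 4: the lower bound.} Suppose that $k_{m+L}(z')>0$ for some $z'\in\mathcal N(z)$. Then $u_{m+L}(z')=\phi(z')$. With $\psi$ as in \eqref{support}, the nonnegative function $u_m-\psi$ satisfies
\[
P^L(u_m-\psi)(z')\le u_{m+L}(z')-\psi(z')+ALh=ALh.
\]
Inequality \eqref{harnack} extends to all $f\ge0$ by monotone convergence, so $P^M(u_m-\psi)(z)\le A^2Lh$. It follows that
\begin{equation}\label{near}
u_m(z)\le u_{m+M}(z)\le P^Mu_m(z)+AMh\le\phi(z)+3A^2Lh.
\end{equation}

Let $\tau\le N$ be the first $l$ such that $u_{N-l}(Z^h_l)\le\phi(Z^h_l)+3A^2Lh$. If $l<\tau$ and $m=N-l$, then \eqref{near} shows that $k_{m+L}$ vanishes on $\mathcal N(Z^h_l)$. By \eqref{tail} and $k_{m+L}\le k_{m+M}$, the bracket in \eqref{sub} is then at most $2A^2h\err V$ at the point $Z^h_l$. Using \eqref{close} and \eqref{sub}, we obtain
\[
u_N(z_0)\le u_{N+M'}(z_0)\le\bE[u_{N+M'-\tau}(Z^h_\tau)]+C\err.
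\]
By \eqref{shift} and the definition of $\tau$, the right-hand side is at most
\[
\bE[\phi(Z^h_\tau)]+A\,\bE\big[P^{M'+N-\tau}F_{M'}(Z^h_\tau)\big]+C\err.
\]
Lemma \ref{l:dom} and $\mathcal H_1$ bound the middle term by $C\err$. Hence $u_N(z_0)\le U^h+C\err$.
\end{proof}

\section{Application to the Heston/Bates model}\label{s:heston}

We may assume that $0\le\varphi\le1$. Let $P^c_t$ be the semigroup of \eqref{model} without jumps, and let $p_t(z,z')$ be its density. Let $J_t$ be the semigroup of $H$, acting on the variable $x$. The pricing semigroup is $P_t=e^{-rt}J_tP^c_t$, and we apply Theorem \ref{t:general} with
\[
P=P_h,\qquad Q_l=e^{-rh}BQ^c_l,\qquad V(z)=(1+y)^3.
\]
The operators $B$ and $J_t$ commute with $P^c_s$ and $Q^c_l$. For $0\le f\le1$ and $0\le s\le t\le1$,
\begin{equation}\label{jumps}
J_sf\le CJ_tf,\qquad J_sf\le f+Cs,\qquad Bf\le f+Ch.
\end{equation}
Here we used that $\dx\sum_l\nu(l\dx)$ is bounded, which also makes $B$ a Markov operator for small $h$.

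\subsection{Estimates on the transition density}

In a short time $s$ the diffusion moves a distance of order
\[
\ell_s(z)=\sqrt{s(y+s)}.
\]
Let $\mathcal B(z,t)=\{z'\in E:|z'-z|\le\ell_t(z)\}$, and let $\dd(z,z')$ be the least $t$ such that $z'\in\mathcal B(z,t)$. If $z_1\in\mathcal B(z,t)$, then $(y+t)/3\le y_1+t\le2(y+t)$. Consequently
\begin{equation}\label{quasi}
\dd(z_1,z)\le3\,\dd(z,z_1),\qquad \dd(z,z')\le6\big(\dd(z,z_1)+\dd(z_1,z')\big).
\end{equation}
We will also use the elementary bounds
\begin{equation}\label{scales}
\sqrt{t/s}\le\ell_t/\ell_s\le t/s\quad\text{if }s\le t,\qquad\quad s(1+y)/\sqrt2\le\ell_s\le1\quad\text{if }s(1+y)\le1.
\end{equation}

\begin{proposition}\label{p:gauss}
Let $\gamma_s(z')=y'^{\,\beta-1}s^{-1}(y'+s)^{-\beta}$. There is $s_0\in(0,1]$ such that, for $s(1+y)\le s_0$, $y'>0$ and $|\alpha|\le5$,
\[
|\partial_z^\alpha p_s(z,z')|\le C\ell_s(z)^{-|\alpha|}\gamma_s(z')e^{-c\,\dd(z,z')/s},\qquad
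p_s(z,z')\ge c\,\gamma_s(z')e^{-C\dd(z,z')/s}.
\]
\end{proposition}

Gaussian upper bounds in this geometry were obtained by Koch \cite{Ko} and Kienzler \cite{Ki} for the model operator $y\Delta+\beta\partial_y$. We give a direct proof of the proposition in the Appendix. From now on we take $s_0\le c_0$.

\begin{corollary}\label{c:rel}
There exist an integer $\lambda\ge2$ and $q>0$ with the following property. Put $t_0(z)=s_0/(2\lambda(1+y))$. If $s\le t\le t_0(z)$, $z_1\in\mathcal B(z,t)$, $\lambda t\le t'\le2\lambda t$ and $|\alpha|\le5$, then
\[
|\partial^\alpha_{z_1}p_s(z_1,z')|\le C\ell_s(z)^{-|\alpha|}(t/s)^q\,e^{-c\,\dd(z_1,z')/s}\,p_{t'}(z,z').
\]
\end{corollary}

\begin{proof}
Since $1+y_1\le2(1+y)$, Proposition \ref{p:gauss} applies to both densities. We have $\gamma_s\le(t'/s)^{1+\beta}\gamma_{t'}$ and $\ell_s(z_1)\ge(s/t)\ell_t(z_1)\ge c(s/t)\ell_s(z)$. By \eqref{quasi},
\[
\dd(z,z')/t'\le6+6\,\dd(z_1,z')/(\lambda s).
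\]
It suffices to take $\lambda$ large and $q=6+\beta$.
\end{proof}

\subsection{Consistency}

We start with the moments of the exact increments.

\begin{lemma}\label{l:exact}
If $t(1+y)\le1$, then $\|\tilde\zeta_t\|_p\le C_p\ell_t(z)$ for $p\ge2$, and $|\E\tilde\zeta_t|\le Ct(1+y)$. If $h(1+y)\le1$, then $\tilde\zeta_h$ satisfies \eqref{m12}--\eqref{mp} for every $\varepsilon\ge h$.
\end{lemma}

\begin{proof}
It\^o's formula and induction give $\E Y_t^p\le C_p(y+t)^p$ for integer $p$. The first two bounds follow from this, the Burkholder--Davis--Gundy inequality and \eqref{scales}. They imply \eqref{mp}. Since $\mu$ and $a$ are affine, It\^o's formula then gives
\[
\Big|\frac d{dt}\E\tilde\zeta_t-\mu(y)\Big|+\Big|\frac d{dt}\E\tilde\zeta_t\tilde\zeta_t^\star-a(y)\Big|\le C\big((1+y)|\E\tilde\zeta_t|+\E|\tilde\zeta_t|^2\big)\le Ct(1+y)^2
\]
and, for $|\alpha|=3$,
\[
\Big|\frac d{dt}\E\tilde\zeta_t^\alpha\Big|\le C\big(y|\E\tilde\zeta_t|+(1+y)\E|\tilde\zeta_t|^2+\E|\tilde\zeta_t|^3\big)\le Ct(y+t)(1+y).
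\]
We conclude by integrating over $[0,h]$.
\end{proof}

For $f:E\to[0,1]$ and $s=jh\le t_0(z)$, with $j\ge1$ an integer, set
\[
\MM_sf(z)=\sum_{j<i\le1/h}\frac{j^3}{i^4}\,P^c_{ih}f(z)+\Big(\frac s{t_0(z)}\Big)^3\le2.
\]

\begin{lemma}\label{l:taylor}
Let $g=P^c_sf$. Then $|\partial^\alpha g(z)|\le C\ell_s(z)^{-|\alpha|}\MM_sf(z)$ for $|\alpha|\le5$. Moreover, for $k\in\{4,5\}$ and $z+\zeta\in E$,
\[
\Big|g(z+\zeta)-\sum_{|\alpha|<k}\frac{\partial^\alpha g(z)}{\alpha!}\zeta^\alpha\Big|\le C\Big(\frac{|\zeta|}{\ell_s(z)}\Big)^k\Big(1+\frac{|\zeta|}{\ell_s(z)}\Big)^{2q+6}\MM_sf(z).
\]
\end{lemma}

\begin{proof}
Let $s\le t\le t_0(z)$. At least $t/h$ integers $i$ satisfy $\lambda t\le ih\le2\lambda t$, and each has weight $j^3/i^4\ge c(h/t)(s/t)^3$ in $\MM_sf$. Averaging Corollary \ref{c:rel} over these times $t'=ih$, we get
\begin{equation}\label{ball}
\sup_{\mathcal B(z,t)}|\partial^\alpha g|\le C\ell_s(z)^{-|\alpha|}(t/s)^{q+3}\MM_sf(z).
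\end{equation}
The choice $t=s$ gives the first claim.

Now put $\varrho=|\zeta|/\ell_s(z)$ and $t=s\vee\dd(z,z+\zeta)$. By \eqref{scales}, $t/s\le1\vee\varrho^2$. If $t\le t_0(z)$, we use Taylor's formula and \eqref{ball} on the convex set $\mathcal B(z,t)$. If $t>t_0(z)$, then $\varrho^2\ge t_0(z)/s\ge1$. In this case $g(z+\zeta)\le1\le\varrho^6\MM_sf(z)$, and the Taylor polynomial is bounded by $C\varrho^k\MM_sf(z)$.
\end{proof}

\begin{proposition}\label{p:cons}
The inequality in $\mathcal H_2$ holds for all $j\ge\varepsilon/h$, with $w_i=0$ for $i>1/h$ and with the following choices.
\begin{itemize}
\item[(i)] Under $\mathcal A_1(\varepsilon)$: $w_i=C(\varepsilon/h)\,i^{-3}$ for $i\le1/h$, and $a_j=Ch\varepsilon/(jh\wedge1)$.
\item[(ii)] Under $\mathcal A_2$ and for $\nu=0$: $w_i=Ci^{-7/2}$ for $i\le1/h$, and $a_j=Ch^2$.
\end{itemize}
\end{proposition}

\begin{proof}
\textbf{Step 1: no jumps, short times.} Let $\varepsilon\le s=jh\le t_0(z)$. We apply Lemma \ref{l:taylor} with $k=4$ to $\zeta$ and to $\tilde\zeta_h$, take expectations and subtract. By \eqref{m12}, \eqref{m3} and Lemma \ref{l:exact}, the polynomial terms contribute at most
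\[
Ch\varepsilon\Big(\frac{(1+y)^2}{\ell_s^2}+\frac{(y+s)(1+y)}{\ell_s^3}\Big)\MM_sf\le C\frac{h\varepsilon}{s^2}\MM_sf,
\]
where we used \eqref{scales}. For $p\ge4$, \eqref{mp} gives $\E(|\zeta|/\ell_s)^p\le C(h/\varepsilon)(\varepsilon/s)^{p/2}\le Ch\varepsilon/s^2$, and the same holds for $\tilde\zeta_h$. Hence
\begin{equation}\label{short}
|(Q^c-P^c_h)P^c_sf(z)|\le Ch\varepsilon s^{-2}\MM_sf(z).
\end{equation}

\textbf{Step 2: no jumps, all times.} We claim that, for all $s=jh\ge\varepsilon$,
\begin{equation}\label{nojump}
|(Q^c-P^c_h)P^c_sf|\le C\frac\varepsilon h\sum_{j<i\le1/h}i^{-3}P^c_{ih}f+Ch\varepsilon V.
\end{equation}
If $s\le t_0(z)$, this follows from \eqref{short}. If $s>t_0(z)\ge2\varepsilon$, choose a multiple $s_1$ of $h$ in $[t_0(z)/2,t_0(z)]$ and apply \eqref{short} at time $s_1$ to $P^c_{s-s_1}f$. This gives the bound $Ch\varepsilon/t_0(z)^2\le Ch\varepsilon V$. If $t_0(z)<2\varepsilon$, the left-hand side is at most $1\le(2\varepsilon/t_0(z))^3\le Ch\varepsilon V$, because $\varepsilon^2\le4h$.

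\smallskip
\textbf{Step 3: the jumps.} Write
\[
e^{rh}(Q-P)=B(Q^c-P^c_h)+(B-J_h)P^c_h
\]
and apply both terms to $P^c_sJ_sf$. By \eqref{nojump} for $J_sf$ and by \eqref{jumps}, the first one is bounded by
\[
C\frac\varepsilon h\sum_{j<i\le1/h}i^{-3}P_{ih}f+C\frac{\varepsilon}{j^2}+Ch\varepsilon V.
\]
For the second one, let $g=P^c_{s+h}J_sf(\cdot,y)$. Corollary \ref{c:rel}, used at time $s\wedge t_0(z)$, gives $\|g'\|_\infty\le C(1+y)/(s\wedge1)$. We have
\[
J_hg(x)=g(x)+h\int\big(g(x+\xi)-g(x)\big)\nu(\xi)\,d\xi+O(h^2).
\]
A Riemann sum of step $\dx$ differs from the integral by at most $\dx$ times the total variation of the integrand. Thus $|(B-J_h)g|\le Ch\varepsilon(1+\|g'\|_\infty)\le Ch\varepsilon V/(s\wedge1)$, and (i) follows.

\smallskip
\textbf{Step 4: proof of (ii).} We repeat Step 1 with $k=5$. The polynomial terms now contribute
\[
Ch^3\Big(\frac{(1+y)^3}{\ell_s^3}+\frac{(y+s)(1+y)^2}{\ell_s^4}\Big)\MM_sf\le C(h/s)^3\MM_sf,
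\]
and the remainders contribute $C(h/s)^{5/2}\MM_sf$. So \eqref{short} holds with the factor $(h/s)^{5/2}$ in place of $h\varepsilon s^{-2}$. The three cases of Step 2 then give (ii).
\end{proof}

\subsection{Proof of Theorem \ref{t:chains}}\label{s:proofchains}

Take $M=\lceil C'\varepsilon/h\rceil$, with $C'\ge1$ so large that $\sum_{i>M}iw_i\le1/4$. By Proposition \ref{p:cons}, $\mathcal H_2$ holds.

\smallskip
\textbf{Step 1: supporting functions.} For $z'\in E$, with asset price $S'$, let $\psi=c_1-c_2S/S'$ be a supporting line of $\varphi$ at $S'$. Since $\varphi$ is convex with values in $[0,1]$, we have $0\le c_2\le c_1\le1$. The martingale property of the Heston model \cite{AP} gives $\E S_t=Se^{\bar\mu t}$ for a constant $\bar\mu$. Hence
\begin{equation}\label{line}
|P_t\psi-\psi|\le Ct(1+S/S'),\qquad t\le1.
\end{equation}
Evaluating at $z'$ shows that $P_t\phi\ge\phi-Ct$ for $t\le1$. Rounding a stopping time up to the time grid and using the strong Markov property, as in \cite{BP}, we get
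\begin{equation}\label{berm}
0\le U-u_N(z_0)\le Ch.
\end{equation}

\textbf{Step 2: Assumption $\mathcal H_3$.} Let $R$ be a large integer. Set $s=Mh$, $t=3Rs$ and $L=3\lambda RM$, so that $Lh=\lambda t$. If $t>t_0(z)/2$, we take $\mathcal N(z)=\emptyset$. Then \eqref{tail} holds because $1\le CLhV(z)$.

Otherwise we take $\mathcal N(z)=\mathcal B(z,Rs)$. Corollary \ref{c:rel} with $z_1=z$ gives $p_s(z,\cdot)\le CR^qe^{-cR}p_{Lh}(z,\cdot)$ outside $\mathcal N(z)$. By \eqref{jumps},
\[
P_s(f\mathbf 1_{\mathcal N(z)^c})(z)\le CR^qe^{-cR}P_{Lh}f(z)+Cs.
\]
We fix $R$ so that $CR^qe^{-cR}\le1/8$, and \eqref{tail} follows. If $z'\in\mathcal N(z)$, then $z\in\mathcal B(z',t)$ by \eqref{quasi}, and $t\le t_0(z')$. Corollary \ref{c:rel} gives $p_s(z,\cdot)\le Cp_{Lh}(z',\cdot)$, which together with \eqref{jumps} proves \eqref{harnack}. Finally $|z-z'|\le1$, so \eqref{support} follows from \eqref{line}. Note that $Lh\le C\varepsilon$. In particular, $L\le N/2$ and $M'h\le1$ for small $h$.

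\smallskip
\textbf{Step 3: Assumption $\mathcal H_1$.} Let $g(\xi)=\varphi(e^\xi)$. Then $-1\le g'\le0$, $\int|g'|\le1$, and $g''-g'$ is a nonnegative measure. So the measure $\varpi=|g''|$ has mass at most $3$. For $s\le1$ and $\xi=x+\rho y/\sigma$, define
\[
G_s(z)=\int\ell_s(z)\Big(1+\frac{|\xi-\xi'|}{\ell_s(z)}\Big)^{-2}\varpi(d\xi'),\qquad F^s=1\wedge\big(G_s+s(1+y)\big).
\]
We claim that
\begin{equation}\label{kink}
P_s\phi-\phi\le CF^s,\qquad F^s\le CP_sF^s,\qquad \sup_{t\ge T}P_tF^s(z_0)\le Cs.
\end{equation}
Together with Step 1, this gives $\mathcal H_1$ with $F_m=F^{mh}$.

Suppose first that $s(1+y)\le1$. Let $\eta$ be the increment of $\ln S$ over $[0,s]$ without jumps. Then
\[
|g(\xi+\eta)-g(\xi)-g'(\xi)\eta|\le|\eta|\,\varpi\big([\xi-|\eta|,\xi+|\eta|]\big).
\]
By Lemma \ref{l:exact}, $|\E\eta|\le Cs(1+y)$ and $\E[|\eta|\mathbf 1_{\{|\eta|\ge b\}}]\le C\ell_s(1+b/\ell_s)^{-2}$ for $b\ge0$. With \eqref{jumps}, this proves the first inequality. Next, with probability at least $c$, no jump occurs and $|\tilde\zeta_s|\le C\ell_s(z)$. On this event $Y_s+s\asymp y+s$, so $F^s(X_s,Y_s)\ge cF^s(z)$. This proves the second inequality.

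If $s(1+y)>1$, then $F^s(z)=1$ and the first inequality is trivial. The second one follows from $\PP(1+Y_s\ge c(1+y))\ge c$, which is a consequence of the Paley--Zygmund inequality.

Finally, given $Y$ and $H$, the variable $X_t$ is Gaussian with variance $\bar\rho^2\int_0^tY_u\,du$. Since $\int G_s(x,y)\,dx\le6s(1+y)$, we have for $t\ge T$
\[
P_tF^s(z_0)\le Cs\,\E\Big[(1+Y_t)\Big(1+\Big(\int_0^TY_u\,du\Big)^{-1/2}\Big)\Big]\le Cs.
\]
Indeed, $\sup_t\E Y_t^2<\infty$, and $\int_0^TY_u\,du$ has finite negative moments of all orders \cite[Lemma 1.4.7]{Ter}.

\smallskip
\textbf{Step 4: conclusion.} The sequences in Proposition \ref{p:cons} give $\err\le C\varepsilon\ln(1/h)$ in case (i) and $\err\le Ch$ in case (ii). The result follows from Theorem \ref{t:general} and \eqref{berm}.\qed

\subsection{Proof of Theorem \ref{t:hybrid}}

The operator $\mathcal D_y$ generates a continuous time random walk, and
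\[
(I-h\mathcal D_y)^{-1}=\int_0^\infty e^{-t}e^{th\mathcal D_y}\,dt.
\]
So \eqref{scheme} is the dynamic programming equation of a chain with transition operators $BQ^c_n$, and $u^h_0(z_0)=U^h$. The increment $\zeta=(\zeta_1,\zeta_2)$ of $Q^c_n$ has independent components: $\zeta_1$ is the position of the walk at an exponential time of mean $h$, and $\zeta_2$ is the step of the tree. It remains to check $\mathcal A_1(\varepsilon)$ with $\varepsilon=h+\dx$. Let $\varepsilon(1+y)\le c_0\le1$.

Put $\hat a=\bar\rho^2y+|\mu_X|\dx\le C(y+\varepsilon)$. The $k$-th cumulant of the walk at time $t$ is $t\mu_X\dx^{k-1}$ for odd $k$, and $t\hat a\dx^{k-2}$ for even $k$. By \eqref{scales}, it is bounded by $C(t/\varepsilon)\ell_\varepsilon^k$. Expressing moments through cumulants and integrating in $t$ gives \eqref{mp} for $\zeta_1$ and even $p$, hence for all $p\ge2$ by H\"older's inequality. It also gives
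\[
\E\zeta_1=h\mu_X,\qquad\E\zeta_1^2=h\hat a+2h^2\mu_X^2,\qquad\E\zeta_1^3=h\mu_X\dx^2+6h^2\mu_X\hat a+6h^3\mu_X^3.
\]
Since $\varepsilon(1+y)^2\le2(y+\varepsilon)$, these moments satisfy \eqref{m12} and \eqref{m3}.

For the tree we use the following facts \cite[Propositions 4.3.3 and 4.3.4]{Ter}, see also \cite{BCT}. For small $h$, all the moments of $Y^h_n$ are bounded uniformly in $n$ and $h$. Moreover, there are $\theta_*,\theta^*>0$ such that
\[
|\zeta_2|\le Ch\quad\text{if }y<\theta_*h,\qquad\quad \zeta_2=\tfrac14\sigma^2h\pm\sigma\sqrt{yh}\quad\text{if }\theta_*h\le y\le\theta^*/h.
\]
We take $c_0\le\theta^*$. Then \eqref{mp} is clear for $\zeta_2$. Recall that $\E\zeta_2=h\mu_Y(y)$. In the first case \eqref{m12} and \eqref{m3} are immediate. In the second case they follow from the identity
\[
\zeta_2^2=\sigma^2yh-\tfrac1{16}\sigma^4h^2+\tfrac12\sigma^2h\zeta_2
\]
and from the same identity multiplied by $\zeta_2$. The mixed moments factorize, and they satisfy the required bounds because $|\E\zeta_i|\le Ch(1+y)$ and $\E\zeta_i^2\le Ch(y+\varepsilon)$. Theorem \ref{t:chains}(i) now applies.\qed

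\section{The uniformly elliptic case}\label{s:elliptic}

\begin{proof}[Proof of Theorem \ref{t:euler}]
We may assume that $0\le\phi\le1$. The classical Gaussian estimates (\cite[Chapter 9]{F} and \cite{Ar}) state that the bounds of Proposition \ref{p:gauss} hold for $s\le1$ with
\[
\ell_s=\sqrt s,\qquad\dd(z,z')=|z-z'|^2,\qquad\gamma_s=s^{-d/2}.
\]
Hence Corollary \ref{c:rel} and Lemma \ref{l:taylor} hold with the same proofs and with a constant $t_0$. We take $V=1$.

\smallskip
\textbf{Step 1: Assumption $\mathcal H_2$.} By It\^o's formula, the moments of order at most three of the exact and approximate increments differ by $O(h^2)$. Both increments have $p$-th absolute moments $O(h^{p/2})$. As in Proposition \ref{p:cons}, we get $w_i=Ci^{-3}$ for $i\le1/h$, and $a_j=Ch^2$.

If $\xi_1$ also has the Gaussian fourth moments, the fourth moments of the increments differ by $O(h^{5/2})$. Lemma \ref{l:taylor} with $k=5$ then gives \eqref{short} with the factor $h^2s^{-3/2}+(h/s)^{5/2}$. So we may take $a_j=Ch^2$ and
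\[
w_i=C\big(\sqrt h\,i^{-5/2}+i^{-7/2}\big)\mathbf 1_{\{i\le1/h\}},\qquad\text{for which}\quad\sum_ii^2w_i\le C.
\]
In both cases $M$ is a large constant.

\smallskip
\textbf{Step 2: Assumption $\mathcal H_3$.} A bounded semiconvex function is Lipschitz. At each $z'$ it therefore has a minorant $\psi(z)=\phi(z')+p\cdot(z-z')-C|z-z'|^2$ with $|p|\le C$. For $t\le1$ we have $|P_t\psi-\psi|\le Ct$ on the unit ball around $z'$. Steps 1 and 2 of Section \ref{s:proofchains} then give $P_t\phi\ge\phi-Ct$, \eqref{berm} and $\mathcal H_3$, with $L\le C$.

\smallskip
\textbf{Step 3: Assumption $\mathcal H_1$.} Let $\Psi=\phi+C|z|^2$ be convex and let $\varpi\ge0$ be its distributional Laplacian. Since $\phi$ is bounded, every unit ball has $\varpi$-measure at most $C$. Subtract from $\Psi(z+\cdot)$ a supporting affine function at $0$, and call the result $\Psi_z\ge0$. Its mean $m(t)$ over the sphere of radius $t$ is convex and nondecreasing, with $m(0)=0$ and $m'(t+)=c_dt^{1-d}\varpi(\{|z'-z|\le t\})$. By the mean value inequality,
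\[
\sup_{|\zeta|\le t}\Psi_z(\zeta)\le2^dm(2t)\le Ct^{2-d}\,\varpi(\{|z'-z|\le2t\}).
\]
We use this with $t=\sqrt s+|Z_s-z|$ and take expectations. Since $|\E(Z_s-z)|\le Cs$, we get, for $s\le1$,
\[
P_s\phi-\phi\le C(G_s+s),\qquad G_s(z)=s^{1-d/2}\int\Big(1+\frac{|z-z'|}{\sqrt s}\Big)^{-d-1}\varpi(dz').
\]
The function $G_s$ changes by a bounded factor over distances $C\sqrt s$, and its integral over any unit ball is at most $Cs$. With the Gaussian upper bound at time $T\wedge1$, this proves \eqref{kink} for $F^s=1\wedge(G_s+s)$.

Theorem \ref{t:general} and \eqref{berm} now give both statements.
\end{proof}

\section{Appendix: Proof of Proposition \ref{p:gauss}}

Throughout, $s(1+y)\le s_0\le1$. We use the variables
\[
v=\sqrt{\frac{2y}{\sigma^2s}},\qquad v'=\sqrt{\frac{2y'}{\sigma^2s}},\qquad\chi=\frac{2(x'-x-\mathfrak as)}{\sigma\bar\rho s},
\]
and we put
\[
\Lambda=1+v+v',\qquad \QQ=(v-v')^2+\frac{\chi^2}{\Lambda^2+|\chi|}.
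\]
From the definition of $\dd$,
\[
\dd(z,z')\asymp\frac{|z-z'|^2}{y+y'+|z-z'|}\asymp(\sqrt y-\sqrt{y'})^2+\frac{(x-x')^2}{y+y'+|x-x'|}.
\]
Since $\QQ$ is $1$-Lipschitz in $\chi$, it follows that $1+\QQ\asymp1+\dd(z,z')/s$. Note also that $s\Lambda\le C(1+|v-v'|)$.

\smallskip
\textbf{Step 1: a formula for the density.} For $\re\omega>-\pi^2$, define
\begin{align*}
g_1(\omega)&=\tfrac{\sqrt\omega}2\coth\tfrac{\sqrt\omega}2=1+2\sum_{k\ge1}\frac\omega{\omega+4\pi^2k^2},\\
g_2(\omega)&=\tfrac{\sqrt\omega}2\tanh\tfrac{\sqrt\omega}2=2\sum_{k\ge1}\frac\omega{\omega+\pi^2(2k-1)^2},\\
\Sigma(\omega)&=g_1(\omega)-g_2(\omega)=\frac{\sqrt\omega}{\sinh\sqrt\omega}=\prod_{k\ge1}\Big(1+\frac\omega{\pi^2k^2}\Big)^{-1}.
\end{align*}
Let $\Phi(w)=\sum_{n\ge0}w^{2n}/(n!\,\Gamma(n+\beta))=w^{1-\beta}I_{\beta-1}(2w)$. The standard asymptotics of the modified Bessel function give
\begin{equation}\label{bessel}
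|\Phi(w)|\le C(1+|w|)^{\frac12-\beta}e^{2|\re w|}\quad(w\in\mathbb C),\qquad\Phi(w)\ge c(1+w)^{\frac12-\beta}e^{2w}\quad(w\ge0).
\end{equation}
Set
\[
\mathcal K(\omega)=\Sigma(\omega)^\beta\,e^{-(g_1+g_2)(\omega)(v^2+v'^2)}\,\Phi\big(\Sigma(\omega)vv'\big).
\]
Let $d\bar Y_t=\kappa\theta\,dt+\sigma\sqrt{\bar Y_t}\,dW_t$ with $\bar Y_0=y$, and let $\Theta=2(\sigma s)^{-2}\int_0^s\bar Y_t\,dt$. The squared Bessel density and the Pitman--Yor formula for Bessel bridges \cite{PY} read
\[
\E[e^{-\omega\Theta};\ \bar Y_s\in dy']=\mathcal K(\omega)\,v'^{\,2\beta-2}\,d(v'^2),\qquad\omega\ge0.
\]
By Girsanov's theorem, the law of $Y$ on $[0,s]$ has density
\[
\exp\Big(-\frac\kappa{\sigma^2}(\bar Y_s-y-\kappa\theta s)-\frac{\kappa^2s^2}4\Theta\Big)
\]
with respect to that of $\bar Y$. Given $Y$, the variable $X_s$ is Gaussian. Therefore
\[
p_s(z,z')=C s^{-2}v'^{\,2\beta-2}e^{\vartheta}\,\mathcal G,\qquad
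\vartheta=\frac{\mathfrak b}{\bar\rho^2}(x'-x-\mathfrak as)-\frac\kappa{\sigma^2}(y'-y-\kappa\theta s),
\]
where, with $\mathfrak m=(\kappa^2+\sigma^2\mathfrak b^2/\bar\rho^2)/4$,
\begin{equation}\label{G}
\mathcal G=\mathcal K(0)\,\E\Big[\frac{e^{-\mathfrak ms^2\Theta-\chi^2/(4\Theta)}}{\sqrt{4\pi\Theta}}\,\Big|\,\bar Y_s=y'\Big]=\frac1{2\pi}\int_\R e^{i\xi\chi}\,\mathcal K(\xi^2+\mathfrak ms^2)\,d\xi.
\end{equation}

\textbf{Step 2: upper bound for complex starting points.} In the last integral, replace $v$ and $\chi$ by complex numbers $v_1,\chi_1$ with $|v_1-v|\le\delta_0$ and $|\chi_1-\chi|\le\delta_0\Lambda$. We claim that, for a small constant $\delta_0$,
\begin{equation}\label{Gup}
|\mathcal G|\le C\Lambda^{-2\beta}e^{-c\QQ}.
\end{equation}
Let $\xi=t+i\eta$ with $|\eta|\le1$, and let $\omega=\xi^2+\mathfrak ms^2$. Then $\re\omega\ge t^2-\eta^2\ge-1$. The expansions in Step 1 show that $|\Sigma(\omega)|\le\Sigma(\re\omega)$ and $\re g_k(\omega)\ge g_k(\re\omega)$ for $k=1,2$. They also show that $|g_1(\omega)-1|+|g_2(\omega)|\le C|\omega|^{1/2}$. Hence
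\begin{gather*}
|\Sigma|\le Ce^{-|t|/2},\qquad c(1+|t|)\le\re g_1\le|g_1|\le C(1+|t|),\\
\re g_2\ge\frac{ct^2}{1+|t|}-C\eta^2,\qquad|g_2|\le C(|t|+|\eta|+s).
\end{gather*}
In view of \eqref{bessel}, we need to bound from below the real parts of
\[
(g_1+g_2)(v_1^2+v'^2)\mp2\Sigma v_1v'=g_1(v_1\mp v')^2+g_2(v_1\pm v')^2.
\]
By Young's inequality, the first term on the right has real part at least $(1+|t|)\big(c(v\mp v')^2-C\delta_0^2\big)$. In the second one, replacing $v_1$ by $v$ costs at most $C\delta_0\Lambda(|t|+|\eta|+s)$. So, for both signs, the real part is at least
\[
c(v-v')^2+\frac{ct^2(v+v')^2}{1+|t|}-C\eta^2\Lambda^2-C\delta_0\Lambda|t|-C.
\]
The remaining factors in the bound on $\mathcal K$ satisfy
\[
|\Sigma|^\beta(1+|\Sigma v_1v'|)^{\frac12-\beta}\le C|\Sigma|^{\beta\wedge\frac12}(1+|v_1|v')^{\frac12-\beta}\le Ce^{-c|t|}\Lambda^{1-2\beta}(1+|v-v'|)^C.
\]
Now $|t|+t^2(v+v')^2/(1+|t|)\ge\frac12(|t|\Lambda-1)$ and $|e^{i\xi\chi_1}|\le e^{-\eta\chi+\delta_0\Lambda|\xi|}$. For small $\delta_0$ we obtain
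\[
|e^{i\xi\chi_1}\mathcal K(\omega)|\le C\Lambda^{1-2\beta}\exp\big(-c|t|\Lambda-c(v-v')^2+C\eta^2\Lambda^2-\eta\chi\big).
\]
We move the line of integration to $\eta=c'\chi/(\Lambda^2+|\chi|)$, with $c'$ small, and integrate in $t$. This proves \eqref{Gup}.

\smallskip
\textbf{Step 3: lower bound.} We claim that
\begin{equation}\label{Glow}
\mathcal G\ge c\Lambda^{-2\beta}e^{-C\QQ}.
\end{equation}
We work conditionally on $\bar Y_s=y'$. The Laplace transform of $\Theta$ is
\[
\frac{\mathcal K(\omega)}{\mathcal K(0)}=\Sigma(\omega)^\beta\exp\Big(-2(v^2+v'^2)\sum_{k\ge1}\frac\omega{\omega+\pi^2k^2}\Big)\,\E\big[\Sigma(\omega)^{2\mathsf n}\big],
\]
where $\PP(\mathsf n=k)$ is proportional to $(vv')^{2k}/(k!\,\Gamma(k+\beta))$. Since $\E[\mathsf n(\mathsf n+\beta-1)]=(vv')^2$, we have $\E\mathsf n\le1+vv'$. Thus $\E\Theta\le C\Lambda^2$, and $\Theta$ has the law of a sum $\Theta_1+\Theta_2+\Theta_3$ of independent nonnegative variables. Here $\Theta_1$ comes from the first factor of $\Sigma^\beta$, and is a Gamma variable with shape $\beta$ and rate $\pi^2$. The variable $\Theta_2$ comes from the exponential factor, and has mean $(v^2+v'^2)/3$ and variance $2(v^2+v'^2)/45$.

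Let $R=\Lambda^2+|\chi|$. Then
\begin{equation}\label{event}
\PP(cR\le\Theta\le CR)\ge ce^{-C\QQ}.
\end{equation}
Indeed, if $|\chi|\le\Lambda^2$ and $\Lambda$ is large, this follows from Chebyshev's inequality for $\Theta_2$ and Markov's inequality for $\Theta$. In all other cases $R\le C(1+\QQ)$, and we use
\[
\PP(R\le\Theta_1\le2R)\,\PP(\Theta_2+\Theta_3\le CR)\ge ce^{-CR}.
\]
Since $R\le2\Lambda^2+4\QQ$, we have $s^2R\le C(1+\QQ)$. On the event in \eqref{event}, the variable under the expectation in \eqref{G} is therefore at least $c\Lambda^{-1}e^{-C\QQ}$. By \eqref{bessel}, $\mathcal K(0)\ge c\Lambda^{1-2\beta}e^{-C\QQ}$, and \eqref{Glow} follows.

\smallskip
\textbf{Step 4: conclusion.} We have
\[
s^{-2}v'^{\,2\beta-2}(1+v')^{-2\beta}\asymp\gamma_s(z'),\qquad 1\le\frac\Lambda{1+v'}\le2(1+|v-v'|).
\]
With $\dd=\dd(z,z')$, we also have $|z-z'|\le\sqrt{y\dd}+\dd\le1+2s_0\dd/s$. Thus $|\vartheta|\le C+Cs_0\dd/s$. For $s_0$ small, \eqref{Gup} and \eqref{Glow} give the two bounds of the proposition with $\alpha=0$.

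Finally, $\mathcal K$ is an entire function of $v^2$, and $\ell_s(z)\asymp s(1+v)$. Every point $(x_1,y_1)$ of the complex polydisc of radius $c\ell_s(z)$ around $z$ therefore corresponds to a pair $(\chi_1,v_1)$ as in Step 2. On this polydisc $p_s(\cdot,z')$ is holomorphic and $\vartheta$ changes by a bounded amount. Cauchy's inequalities give the bounds on the derivatives.\qed

\end{document}
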